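\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=3.3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

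\title{Holomorphic maps to projective space via half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a connected smooth complex projective variety $X$, and integers $m \geq n = \dim_\bC X \geq 1$. For $\alpha \in H^2(X;\bZ)$, let $\Map_\alpha = \Map_\alpha(X,\bP^m)$ be the space of continuous maps $f$ with $c_1(f^*\cO(1)) = \alpha$, and let $\Hol_\alpha$ be its subspace of holomorphic maps. Following Aumonier \cite{Aum24}, call a holomorphic line bundle \emph{$k$-interpolating} if its global sections take arbitrarily prescribed values at any $k+1$ distinct points. Let $d(\alpha)$ be the largest $k \geq 0$ for which all holomorphic line bundles of first Chern class $\alpha$ are $k$-interpolating, or $-\infty$ if there is no such $k$. We give a short proof of the following result.

\begin{maintheorem}\label{thm:main}
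Suppose that $\alpha - c_1(K_X)$ is ample and $d(\alpha) \geq 0$, and put $N = (2m-2n+1)(d(\alpha)+1)$. Then
\[
    H_i(\Map_\alpha, \Hol_\alpha;\bZ) = 0 \quad \text{for } i < N.
\]
In particular, $\Hol_\alpha \hookrightarrow \Map_\alpha$ is an isomorphism on integral homology in degrees
\[
    * < N-1 = (2m-2n+1)\cdot d(\alpha) + 2(m-n).
\]
If $m > n$, it is also an isomorphism on homotopy groups in these degrees.
\end{maintheorem}

This contains the main theorem of \cite{Aum24}, which gives a homology isomorphism for $* < N-3$ and is vacuous when $d(\alpha) = -\infty$. The range $* < N-1$ and the statement on homotopy groups were obtained there for simply connected $X$.

\subsection{Relations to previous work}

The comparison of holomorphic and continuous maps is due to Segal \cite{Seg79} for curves, to Mostovoy \cite{Mos06,Mos12} for $X = \bP^n$, and to Aumonier \cite{Aum24} in general. For later developments see \cite{Aum25a,Aum25b}, and for an algebro-geometric approach with rational coefficients see Banerjee \cite{Ban25}.

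Aumonier's proof has two layers. The first is the h-principle of \cite{Aum21}, which treats one line bundle at a time. Extending Mostovoy's method, it builds filtered resolutions of discriminants in the manner of Vassiliev \cite{Vas94}, analyses the first pages of their spectral sequences, and constructs morphisms between these spectral sequences to compare different spaces of sections. The second layer lets the line bundle vary. It uses the Picard and Hom schemes, a comparison theorem for microfibrations, and a cancellation, suggested by Tosteson, between the Picard variety and $\Map(X,\bC^\times)$.

We use none of these results, but we borrow several ideas. The passage through finite-dimensional spaces of non-holomorphic sections is Mostovoy's, and so is the idea of truncating a resolution and bounding the error by its dimension. Both are developed further in \cite{Aum21} and by Das and Tosteson \cite{DT24}, in combination with duality and compactly supported cohomology. Our space $R$ below is a conical variant of a truncated Vassiliev resolution, built on the cone over a barycentre space (see \cite{KK11}). Lemma~\ref{lem:principal} is due to Crabb and Sutherland \cite{CS84}. Proposition~\ref{prop:models}(ii) is gauge fixing, as familiar from \cite{AB83}, and takes the place of Tosteson's cancellation.

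\subsection{Open questions}

The question raised in \cite{Aum24} about homotopy groups when $m = n$ is not settled here. Also, we use ampleness only to know that $\dim H^0(X,\cL)$ is the same for all $\cL$ of class $\alpha$. We do not know whether Theorem~\ref{thm:main} holds when this dimension jumps.

\subsection{Proof strategy}

The new point is to show directly that the \emph{relative} homology vanishes, without describing the homology of either space. Let $V$ be the space of $(m+1)$-tuples of holomorphic sections of a line bundle, and enlarge it to a finite-dimensional space $W$ of continuous sections. In polar coordinates around $V$, the space $W$ is a family of closed half-spaces
\[
    \bH = \{v + t\sigma \mid v \in V,\ t \geq 0\}.
\]
By duality, we must bound the degrees in which the set $U \subset \bH$ of nowhere vanishing sections has compactly supported cohomology. Consider
\[
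    R = \{(s,\mu) \mid s \in \bH,\ \mu \geq 0 \text{ a measure carried by at most $d(\alpha)$ zeros of } s\}.
\]
If $\mu$ is fixed, then $s$ ranges over a closed half-space, by interpolation. Closed half-spaces have $H^*_c = 0$, so $H^*_c(R) = 0$. If $s$ is fixed and has $k \leq d(\alpha)$ zeros, then $\mu$ ranges over $[0,\infty)^k$. This is a point when $s \in U$, and topologically a closed half-space otherwise. So $H_c^*(U)$ comes entirely from the sections with more than $d(\alpha)$ zeros, and a dimension count finishes the argument.

There is no filtration, no first page to compute, and no morphism of spectral sequences to construct. Moreover, vanishing of $H^*_c$ can be checked on the fibres of any continuous map. The line bundle is therefore just one more parameter, like $\sigma$, and microfibrations are not needed.

\subsection{Outline}

Section~\ref{sec:models} translates the problem from maps to sections. Section~\ref{sec:half} carries out the argument just sketched, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Throughout, $\alpha$ is as in the theorem, $d = d(\alpha)$, coefficients are integral, and $\dim$ means real dimension.

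\section{Mapping spaces and spaces of sections}\label{sec:models}

Choose a Hermitian holomorphic line bundle $\cL$ with $c_1(\cL) = \alpha$ and put $\cE = \cL \otimes \bC^{m+1}$. Let $\Gamma$ be the Banach space of continuous sections of $\cE$, and $\Gamma^\times$ the open subset of nowhere vanishing ones. An element $s \in \Gamma^\times$ defines a map $q(s) \colon X \to \bP^m$, whose homogeneous coordinates are the components of $s$. The group $G = \Map(X,\bC^\times)$ acts on $\Gamma^\times$ by multiplication.

\begin{lemma}\label{lem:principal}
The map $q \colon \Gamma^\times \to \Map_\alpha$ is a principal $G$-bundle.
\end{lemma}

\begin{proof}
For $f \colon X \to \bP^m$, the fibre $q^{-1}(f)$ consists of the nowhere vanishing sections of the line bundle $\ell_f = \cL \otimes f^*\cO(-1) \subset \cE$. It is non-empty exactly when $c_1(\ell_f) = 0$, that is when $f \in \Map_\alpha$, and then $G$ acts on it simply transitively. Let $\Pi_f \colon \cE \to \ell_f$ be the orthogonal projection. For $s \in \Gamma^\times$, the formula $(f,g) \mapsto g \cdot \Pi_f s$ trivialises $q$ over the neighbourhood $\{f \mid \Pi_f s \in \Gamma^\times\}$ of $q(s)$.
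\end{proof}

Next we vary the holomorphic structure on $\cL$. Fix a K\"ahler metric and a point $x_* \in X$, and let $A$ be the space of harmonic $(0,1)$-forms. By the Hodge theorem \cite[\S0.6]{GH78}, $A$ is finite-dimensional, and each smooth $\dbar$-closed $(0,1)$-form $\theta$ can be written uniquely as
\begin{equation}\label{eqn:hodge}
    \theta = \dbar u - a, \qquad a \in A, \quad u \in C^\infty(X,\bC), \quad u(x_*) = 0.
\end{equation}
Here $a$ and $u$ depend continuously on $\theta$ in the $C^\infty$ topology. For $a \in A$, let $\cL_a$ be the smooth bundle $\cL$ with the holomorphic structure $\dbar + a$. These bundles form a holomorphic family, since the tautological $(0,1)$-form on $A \times X$ is $\dbar$-closed.

Each $\cL_a \otimes K_X^{-1}$ is ample, so by Kodaira vanishing $h^0(\cL_a) = \chi(\cL_a)$, which is independent of $a$. Grauert's theorem \cite[Theorem~I.8.5]{BHPV04} says that when $h^0$ is constant in such a family, the spaces of sections form a holomorphic vector bundle on the base, with holomorphic evaluation map. Since $A$ is contractible, this bundle is smoothly trivial. We obtain a finite-dimensional complex vector space $V$ and linear maps
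\[
    \epsilon_{a,x} \colon V \lra \cE_x,
\]
smooth in $(a,x) \in A \times X$, which for each $a$ identify $V$ with $H^0(X,\cL_a)^{m+1}$. By the definition of $d$,
\begin{equation}\label{eqn:interpolation}
    (\epsilon_{a,x})_{x \in J} \colon V \lra \bigoplus_{x \in J} \cE_x \quad \text{is onto for all } J \subset X \text{ with } |J| \leq d+1.
\end{equation}

\begin{definition}
Let $\cC = \Map(X,V)$ with the supremum norm, and regard $V \subset \cC$ as the constant maps. For $w \in \cC$, let $\epsilon_a w \in \Gamma$ be the section $x \mapsto \epsilon_{a,x}(w(x))$. For a real linear subspace $W \subset \cC$, put
\[
    Y(W) = \{(a,w) \in A \times W \mid \epsilon_a w \in \Gamma^\times\}.
\]
This is an open subset of $A \times W$.
\end{definition}

\begin{proposition}\label{prop:models}
The formula $(a,w) \mapsto \epsilon_a w$ defines homotopy equivalences
\[
    \textup{(i)} \quad Y(\cC) \lra \Gamma^\times, \qquad\qquad \textup{(ii)} \quad Y(V) \lra q^{-1}(\Hol_\alpha).
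\]
\end{proposition}

\begin{proof}
(i) By \eqref{eqn:interpolation}, $\epsilon$ is a surjection of vector bundles over $A \times X$. Choose a splitting $\eta$. The straight line from $w$ to $\eta_a\epsilon_a w$ does not change $\epsilon_a w$, so it deformation retracts $Y(\cC)$ onto $\{(a,\eta_a s) \mid a \in A,\ s \in \Gamma^\times\} \cong A \times \Gamma^\times$. Finally, $A$ is contractible.

(ii) Let $C_*$ be the vector space of continuous functions $u \colon X \to \bC$ with $u(x_*) = 0$. It suffices to show that the continuous map
\[
    \Phi \colon Y(V) \times C_* \lra q^{-1}(\Hol_\alpha), \quad (a,v,u) \longmapsto e^u \epsilon_a v
\]
is a homeomorphism. If $(a,v), (a',v') \in Y(V)$ and $e^u\epsilon_a v = \epsilon_{a'}v'$ with $u \in C_*$, then $u$ is smooth, and applying $\dbar$ gives $\dbar u - a = -a'$. Uniqueness in \eqref{eqn:hodge} yields $a = a'$ and $u = 0$, whence $v = v'$. So $\Phi$ is injective.

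It remains to construct continuous right inverses locally. As $\tau$ runs over the smooth sections of $\cE$, the open sets
\[
    \{ s \in q^{-1}(\Hol_\alpha) \mid |\tau - s| < |s| \text{ at every point of } X\}
\]
cover the target. For $s$ in one of them, put $f = q(s)$ and $s' = \Pi_f \tau$. Both $s$ and $s'$ are sections of $\ell_f$, and $|s' - s| = |\Pi_f(\tau - s)| < |s|$. Thus $s = e^{u_1}s'$, where $u_1 = -\log(s'/s)$ is defined by the principal logarithm and depends continuously on $s$.

The section $s'$ is smooth. It depends continuously on $s$ even in the $C^\infty$ topology, because uniform convergence of holomorphic maps implies convergence of all derivatives. Since $\ell_f \subset \cE$ is a holomorphic subbundle, $s'$ is locally $e^\phi$ times a holomorphic section of $\cE$. Hence $\dbar s' = \theta s'$ for a unique $(0,1)$-form $\theta$, which is locally $\dbar \phi$ and so is $\dbar$-closed. Write $\theta = \dbar u_2 - a$ as in \eqref{eqn:hodge}. Then
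\[
    (\dbar + a)(e^{-u_2}s') = 0.
\]
With $u = u_1 + u_2 - u_1(x_*) \in C_*$, we therefore have $e^{-u}s = \epsilon_a v$ for a unique $v \in V$, and $\Phi(a,v,u) = s$. The elements $a$ and $u$ depend continuously on $s$. So does $v$, since the $\epsilon_a \colon V \to \Gamma$ are a continuous family of linear injections of a finite-dimensional space.
\end{proof}

\section{Interpolation and half-spaces}\label{sec:half}

We first list the textbook facts that we need. Write $H^*_c$ for compactly supported sheaf cohomology of locally compact Hausdorff spaces, and call a space \emph{$c$-acyclic} if $H^j_c$ vanishes for all $j$. For the following see \cite[Chapters~II--III]{KS90}.
\begin{enumerate}[label=(C\arabic*)]
    \item\label{c:half} A closed half-space $\bR^k \times [0,\infty)$, $k \geq 0$, is $c$-acyclic. Hence so is the homeomorphic space $[0,\infty)^{k+1}$.
    \item\label{c:les} A closed subset $Q' \subset Q$ gives a long exact sequence
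    \[
        \cdots \to H^j_c(Q - Q') \to H^j_c(Q) \to H^j_c(Q') \to H^{j+1}_c(Q-Q') \to \cdots.
    \]
    \item\label{c:fibres} Let $f \colon Q \to B$ be any continuous map. If all its fibres are $c$-acyclic, so is $Q$. If $B$ is a manifold and all fibres have $H^j_c = 0$ for $j > k$, then $H^j_c(Q) = 0$ for $j > k + \dim B$.
\end{enumerate}
Fact \ref{c:fibres} is read off from the Leray spectral sequence $H^i_c(B;R^jf_!\bZ) \Rightarrow H_c^{i+j}(Q)$, as the stalk of $R^jf_!\bZ$ at $b$ is $H^j_c(f^{-1}(b))$. For the next two facts see \cite[\S\S2.2, 2.8, 9.2, 9.3]{BCR98}.
\begin{enumerate}[label=(S\arabic*)]
    \item\label{s:dim} Closures of semi-algebraic sets, and their images under semi-algebraic maps, are semi-algebraic of no larger dimension. If a semi-algebraic map $Q \to B$ has fibres of dimension at most $k$, then $\dim Q \leq \dim B + k$.
    \item\label{s:vanish} A locally closed semi-algebraic set $Q$ has $H^j_c(Q) = 0$ for $j > \dim Q$.
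\end{enumerate}

Embed $X$ in a projective space, and the latter in the space of Hermitian matrices by sending a line to its orthogonal projector. This makes $X$ a compact semi-algebraic subset of some $\bR^\nu$, in such a way that Zariski closed subsets of $X \times V$ are semi-algebraic. For each fixed $a$, the bundle $\cL_a$ and its holomorphic sections are algebraic by GAGA. Hence $\{(x,v) \mid \epsilon_{a,x}(v) = 0\}$ is a closed semi-algebraic subset of $X \times V$.

\begin{proposition}\label{prop:half}
Let $a \in A$, and let $\sigma \colon X \to V$ be continuous and semi-algebraic. Put $\bH = V \times [0,\infty)$ and
\[
    U = U_{a,\sigma} = \{(v,t) \in \bH \mid \epsilon_a(v + t\sigma) \in \Gamma^\times\}.
\]
Then $H^j_c(U) = 0$ for $j > \dim \bH - N$.
\end{proposition}

\begin{proof}
For $h = (v,t) \in \bH$, let $Z(h) \subset X$ be the zero set of $\epsilon_a(v+t\sigma)$. The condition $x \in Z(h)$ is closed and semi-algebraic in $(h,x)$. Let $\cM$ be the set of measures $\mu = \sum_{i=1}^d \lambda_i\delta_{x_i}$ with $x_i \in X$ and $\lambda_i \geq 0$. It contains the zero measure, and nothing else if $d = 0$. Define
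\[
    R = \{(h,\mu) \in \bH \times \cM \mid \supp \mu \subset Z(h)\}.
\]
To topologise $R$, let $P$ be the space of real polynomials of degree at most $2d$ on $\bR^\nu$. These take arbitrary values at any $2d$ points, so integration identifies $\cM$ with a subset of the dual space $P^*$. The map
\[
    X^d \times [0,\infty)^d \lra P^*, \quad (x,\lambda) \longmapsto \textstyle\sum_i \lambda_i \delta_{x_i}
\]
is polynomial, and it is proper because the integral of $1$ is $\sum_i \lambda_i$. Its image $\cM$ is therefore closed and semi-algebraic. The same holds for $R \subset \bH \times P^*$, which is the image of the closed semi-algebraic set of all $(h,x,\lambda)$ such that, for each $i$, either $\lambda_i = 0$ or $x_i \in Z(h)$.

\smallskip
\emph{Step 1: projecting to $\cM$.} The fibre of $R \to \cM$ over $\mu$ is the part $t \geq 0$ of the linear space
\[
    \{(v,t) \in V \times \bR \mid \epsilon_a(v + t\sigma) \text{ vanishes on } \supp\mu\}.
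\]
By \eqref{eqn:interpolation} this linear space contains a point with $t = 1$. Every fibre is thus a closed half-space, and $R$ is $c$-acyclic by \ref{c:half} and \ref{c:fibres}.

\smallskip
\emph{Step 2: projecting to $\bH$.} Let $\pi \colon R \to \bH$ be the other projection, and let $T \subset \bH$ be the set of $h$ with $|Z(h)| \geq d+1$, infinite zero sets included. The set $\Sigma = \bH - U$ is closed, so it contains the closure $\overline T$.

Over $U$ the measure must vanish, so $\pi^{-1}(U) \cong U$. For $h \in \Sigma - \overline T$ we have $1 \leq |Z(h)| \leq d$, so the fibre $\pi^{-1}(h) \cong [0,\infty)^{Z(h)}$ is $c$-acyclic. Hence $\pi^{-1}(\Sigma - \overline T)$ is $c$-acyclic. Applying \ref{c:les} to $\pi^{-1}(\Sigma) \subset R$ and to $\pi^{-1}(\overline T) \subset \pi^{-1}(\Sigma)$, we find
\begin{equation}\label{eqn:shift}
    H^j_c(U) \cong H^{j-1}_c\big(\pi^{-1}(\Sigma)\big) \cong H^{j-1}_c\big(\pi^{-1}(\overline T)\big).
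\end{equation}

\smallskip
\emph{Step 3: counting dimensions.} Let $I$ be the semi-algebraic set of tuples $(h,x_0,\dotsc,x_d)$ in which the $x_i$ are distinct points of $Z(h)$. By \eqref{eqn:interpolation}, vanishing at $d+1$ given distinct points imposes $(2m+2)(d+1)$ independent real linear conditions on $h$. So \ref{s:dim} gives
\[
    \dim I \leq \dim \bH - (2m+2)(d+1) + 2n(d+1) = \dim \bH - N - d - 1.
\]
Since $T$ is a projection of $I$, it is semi-algebraic and $\dim \overline T \leq \dim I$. We cut $\pi^{-1}(\overline T)$ into two pieces, each of dimension at most $\dim I + d$.
\begin{itemize}
    \item Over $\overline T - T$, the fibres of $\pi$ are orthants of dimension at most $d$.
    \item The set $\pi^{-1}(T)$ is the image of $I \times [0,\infty)^d$ under $(h,x,\lambda) \mapsto (h,\sum_{i=1}^d \lambda_i\delta_{x_i})$. Indeed, for $h \in T$, any set of at most $d$ zeros can be completed to $d+1$ distinct zeros.
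\end{itemize}
Thus $\dim \pi^{-1}(\overline T) \leq \dim \bH - N - 1$, and we conclude by \eqref{eqn:shift} and \ref{s:vanish}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Finite-dimensional spaces of sections}

We assemble the half-spaces using polar coordinates.

\begin{lemma}\label{lem:finite}
Let $W \subset \cC$ be a finite-dimensional real subspace which contains $V$ and consists of semi-algebraic maps. Then $H_i(Y(W),Y(V)) = 0$ for $i < N$.
\end{lemma}

\begin{proof}
We may assume that $W \neq V$. Let $S$ be the unit sphere, for some inner product, in a complement of $V$ in $W$. The polar coordinate map
\[
    \beta \colon A \times S \times \bH \lra A \times W, \quad (a,\sigma,v,t) \longmapsto (a, v + t\sigma)
\]
is a proper surjection. The open subset $M = \beta^{-1}(Y(W))$ is an orientable manifold with boundary $\partial M = \beta^{-1}(Y(V))$. As $\beta$ is injective where $t > 0$, it induces a homeomorphism $M/\partial M \cong Y(W)/Y(V)$. The inclusions $\partial M \subset M$ and $Y(V) \subset Y(W)$ are cofibrations, being those of a boundary and of a closed submanifold. Therefore
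\[
    H_i(Y(W),Y(V)) \cong H_i(M,\partial M) \cong H_c^{\dim M - i}(M).
\]
The second isomorphism is Poincar\'e--Lefschetz duality, which holds in this form for any orientable manifold with boundary, compact or not \cite[\S V.9]{Bre97}.

The fibre of the projection $M \to A \times S$ over $(a,\sigma)$ is $U_{a,\sigma}$. By Proposition~\ref{prop:half} and \ref{c:fibres}, the group $H^j_c(M)$ vanishes for $j > \dim (A \times S) + \dim \bH - N = \dim M - N$.
\end{proof}

\subsection{Continuous sections}

A partition of unity pushes any compact family into a subspace $W$ as above.

\begin{lemma}\label{lem:continuous}
We have $H_i(Y(\cC),Y(V)) = 0$ for $i < N$.
\end{lemma}

\begin{proof}
Any class comes from $H_i(Q, Q \cap Y(V))$ for some compact $Q \subset Y(\cC)$. For $\delta > 0$, choose points $x_1,\dotsc,x_l \in X$ whose open $\delta$-balls in $\bR^\nu$ cover $X$. Dividing the functions $\max(0,\delta - |x - x_k|)$ by their sum gives a continuous semi-algebraic partition of unity $\rho_1,\dotsc,\rho_l$ on $X$. The space $W = \{\sum_k \rho_k v_k \mid v_k \in V\}$ satisfies the hypotheses of Lemma~\ref{lem:finite}, and the continuous linear map
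\[
    r \colon \cC \lra W, \quad w \longmapsto \textstyle\sum_k \rho_k \cdot w(x_k)
\]
is the identity on $V$. Moreover
\[
    \|r(w) - w\| \leq \sup_{|x-y| < \delta} |w(x) - w(y)|.
\]
Compact subsets of $\cC$ are equicontinuous, so this bound tends to $0$ with $\delta$, uniformly for $(a,w) \in Q$. As $Y(\cC)$ is open in $A \times \cC$, for small $\delta$ the segment from each $(a,w) \in Q$ to $(a,r(w))$ lies in $Y(\cC)$. These segments give a homotopy, fixed on $Q \cap Y(V)$, which moves $Q$ into $Y(W)$. Our class thus comes from $H_i(Y(W),Y(V))$, which vanishes for $i < N$.
\end{proof}

\subsection{From sections to maps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Gamma' = q^{-1}(\Hol_\alpha)$. By Proposition~\ref{prop:models} and Lemma~\ref{lem:continuous}, we have $H_j(\Gamma^\times,\Gamma') = 0$ for $j < N$. By Lemma~\ref{lem:principal}, the pair of Borel constructions $(EG \times_G \Gamma^\times, EG \times_G \Gamma')$ is a fibre bundle over $(\Map_\alpha,\Hol_\alpha)$ with contractible fibre $EG$, so the two pairs have the same homology. It is also a bundle of pairs over $BG$ with fibre $(\Gamma^\times,\Gamma')$. In the Serre spectral sequence with local coefficients
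\[
    E^2_{i,j} = H_i\big(BG; H_j(\Gamma^\times,\Gamma')\big) \Longrightarrow H_{i+j}(\Map_\alpha,\Hol_\alpha),
\]
all rows with $j < N$ are zero. This proves the statement on homology.

Now let $m > n$. The space $\Gamma^\times$ is simply connected by obstruction theory, since the fibres of $\cE$ minus the zero section are $2m$-connected and $\dim (X \times D^2) \leq 2m$. The complement of the open set $Y(V)$ in the vector space $A \times V$ is the projection of the vector bundle $\ker \epsilon \subset A \times X \times V$. This bundle is a manifold of dimension
\[
    \dim(A \times V) + 2n - (2m+2) \leq \dim(A \times V) - 4.
\]
By Sard's theorem, a generic small translation moves any smooth path or $2$-disc off its projection. So $\Gamma' \simeq Y(V)$ is simply connected too. By the relative Hurewicz theorem the pair $(\Gamma^\times,\Gamma')$ is $(N-1)$-connected. Since $q$ is a surjective fibre bundle, so is the pair $(\Map_\alpha,\Hol_\alpha)$.
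\end{proof}

\begin{remark}
The number $N$ cannot be increased in general. Take $X = \bP^1$, $\alpha = 0$ and $m \geq 2$, so that $N = 2m-1$ and $\Hol_0 = \bP^m$ consists of the constant maps. The evaluation fibration and the Hurewicz theorem give $H_N(\Map_0,\Hol_0) \cong \pi_{2m-1}(\Omega^2\bP^m) \cong \bZ$.
\end{remark}

\end{document}
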